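# Three-body recombination in Bose gases with large scattering length at nonzero temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three-body recombination constant $\alpha$ for bosons with a large positive scattering length $a$ is known analytically at threshold. We extend this result to nonzero collision energy $E$. In the zero-range limit, the $s$-wave rate is a convergent series in $E$ and $E\ln E$, and a closed trigonometric formula sums this series up to an error of order $E^4\ln^5E$. Together with the exact $d$-wave threshold coefficient, this determines $\alpha$ through second order in $\tau=ma^2k_BT/\hbar^2$, for any three-body parameter and with or without deep dimers. The leading thermal correction is of order $\tau\ln\tau$. Each zero of $\alpha$ moves by a relative amount $0.405\,\tau$ in $a$ and is lifted to $709\,\tau^2\hbar a^4/m$.

---

Three-body recombination limits the lifetime of an ultracold Bose gas, and it is also the most common probe of Efimov physics. Its interference minima are of special interest, since they allow strong interactions with little loss. How deep these minima can be, and where they lie, depends on the temperature.

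We write the event rate per volume as $\alpha n^3$, with $\alpha={\cal C}\hbar a^4/m$. Bedaque, Braaten, and Hammer [1] used effective field theory to show that ${\cal C}$ is a log-periodic function of $a\Lambda_*$, where $\Lambda_*$ is the three-body parameter. Their numerical result oscillates between 0 and 67.9, in agreement with hyperspherical calculations [2]. The threshold problem was later solved exactly [3–5]:

$$
{\cal C}=128\pi^2(4\pi-3\sqrt3)\,\frac{\sin^2\theta+\sinh^2\eta}{\sinh^2(\pi s_0+\eta)+\cos^2\theta}. \tag{1}
$$

Here $s_0=1.00624$, $\theta=s_0\ln(a/a_+)$, and $a_+\propto1/\Lambda_*$. The parameter $\eta$ describes decay into deep dimers [6].

Away from threshold, the rate has been obtained numerically [7,8]. The height of the minima at low temperature was estimated from calculations for $^4$He [9]. The closest analytic work is by Wang [10], who expanded the Efimov trimer energy near the three-atom threshold for $a<0$. That expansion is formal. Its first coefficient and leading logarithms are analytic, its other coefficients are fitted, and uniform control of the full kernel is left open.

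In this Letter, we construct a convergent solution of the three-boson equation near threshold. The main result is the $s$-wave rate in Eq. (21). With the $d$-wave rate in Eq. (30), it gives ${\cal C}$ through order $\tau^2$. The same solution applies for $a<0$, where it establishes the convergence of Wang's series and reproduces coefficients that had only been fitted. All decimal numbers that we derive are values of explicit series coefficients and one-dimensional integrals.

We need the following relations from Ref. [8]. Let $x^2=ma^2E/\hbar^2$, and let $W_J$ be the probability of breakup in an atom-dimer collision with angular momentum $J$. In a nondegenerate gas,

$$
{\cal C}=\frac1{2\tau^3}\int_0^\infty dx^2\,x^4e^{-x^2/\tau}\sum_J{\cal C}_J,\qquad {\cal C}_J=\frac{24\sqrt3\pi^2(2J+1)}{x^4}W_J. \tag{2}
$$

By Efimov's radial law, the elastic $s$-wave amplitude has the form $S=s_{22}+s_{12}^2\zeta/(1-s_{11}\zeta)$, with $\zeta=e^{2i\theta-2\eta}$ and universal functions $s_{ij}(x)$. Unitarity gives

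$$
W_0=1-|S|^2-\frac{(1-|\zeta|^2)|s_{12}|^2}{|1-s_{11}\zeta|^2},\qquad
W_{\rm deep}=\frac{(1-|\zeta|^2)(1-|s_{11}|^2-|s_{12}|^2)}{|1-s_{11}\zeta|^2}. \tag{3}
$$

Using $W_{\rm deep}$ in place of $W_0$ gives the rate ${\cal C}_{\rm deep}$ into deep dimers. We also use the standard analyticity of $S$ in the upper half of the $E$ plane. We can then calculate $S$ below the breakup threshold and continue it to $E>0$.

We now set $\hbar=m=a=1$. The amplitude $F(\mathbf p)$ for an atom of momentum $\mathbf p$ and an interacting pair satisfies the Skorniakov–Ter-Martirosian (STM) equation [11]

$$
(w-1)F(\mathbf p)=\frac1{\pi^2}\int\frac{d^3q\;F(\mathbf q)}{p^2+q^2+\mathbf p\cdot\mathbf q-E},\qquad w=\sqrt{\tfrac34p^2-E}. \tag{4}
$$

Take $-1<E<0$ and $\epsilon=-E/4$. We use the substitution of Minlos and Faddeev [12] in the form $\sqrt3p/2=y-\epsilon/y$, so that $w=y+\epsilon/y$. In the $s$ wave, we extend $\phi=pF$ to all $y>0$ by $\phi(\epsilon/y)=-\phi(y)$. Equation (4) becomes

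$$
(w-1)\phi(y)=\frac4{\sqrt3\pi}\int_0^\infty\frac{dy'}{y'}\,\ln\frac{y^2+yy'+y'^2}{y^2-yy'+y'^2}\;w(y')\phi(y'). \tag{5}
$$

The three-body force of Ref. [1] amounts to an energy-independent boundary condition [6,11]. At large $y$, $y\phi\to A_+y^{is_0}+A_-y^{-is_0}$, and $A_-/A_+$ equals $\zeta$ times a constant phase.

The Mellin transform $\Phi(\nu)=\int_0^\infty dy\,y^{\nu-1}\phi$ obeys

$$
\Phi(\nu)=\lambda(\nu)\,[\Phi(\nu+1)+\epsilon\,\Phi(\nu-1)],\qquad \Phi(\nu)=-\epsilon^\nu\Phi(-\nu), \tag{6}
$$

$$
\lambda(\nu)=1-\frac8{\sqrt3}\,\frac{\sin(\pi\nu/6)}{\nu\cos(\pi\nu/2)}. \tag{7}
$$

Recurrences of this kind underlie the threshold solutions [3,5]. The function $\lambda$ is even and has simple poles at the odd integers. Its only zeros with $|{\rm Re}\,\nu|<4$ are $\pm is_0$ [6], and $\lambda(4)=0$.

We require $\Phi$ to be bounded as ${\rm Im}\,\nu\to\pm\infty$ and analytic for $|{\rm Re}\,\nu|\le1$, apart from simple poles at $\pm1\pm is_0$. The residue at $1\pm is_0$ is $-A_\mp$. Any such solution of Eq. (6) transforms back into a solution of Eq. (5), because the zeros of $\lambda$ cancel these poles.

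We first solve the recurrence away from the integers. Outside discs of radius $1/8$ around them, $|\lambda|$ is bounded by a constant $K$. For $|\epsilon|<1/(4K^2)$, the continued fraction

$$
R(\nu)=\frac{\lambda(\nu)}{1-\epsilon\lambda(\nu)R(\nu-1)} \tag{8}
$$

therefore converges uniformly there, with $|R|\le2K$. Both $R$ and $f=\ln(R/\lambda)$ are analytic in $\nu$ and $\epsilon$. For $|{\rm Re}\,\nu|<1/2$, define

$$
H[f](\nu)=-\frac12\int_{-\infty}^\infty ds\,\frac{f(-\frac12+is)\,\sin\pi\nu}{\cosh\pi s\,\cos\pi(\nu-is)}. \tag{9}
$$

By the residue theorem, its continuation satisfies $H(\nu)-H(\nu+1)=f(\nu)$. We set

$$
Z(\nu)=\frac{\Gamma(1+\nu)\,\Gamma(1-\nu+is_0)\,\Gamma(1-\nu-is_0)}{\Gamma(2-\nu)}\;e^{g(\nu)+h(\nu)}, \tag{10}
$$

where $h=H[f]$, $g=H[\ln\tilde\lambda]$, and $\tilde\lambda=\lambda\,(\nu^2-1)/(\nu^2+s_0^2)$. Then $Z(\nu)=-R(\nu)Z(\nu+1)$. The function $Z$ is analytic and nonzero for $|\nu|\le1/4$, has the required poles at $1\pm is_0$, and decays as $e^{-\pi|{\rm Im}\,\nu|}$.

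Let $Q$ be any function with $Q(\nu+1)=-Q(\nu)$, and put

$$
X=ZQ,\qquad \Phi(\nu)=X(\nu)-\epsilon^\nu X(-\nu). \tag{11}
$$

Then $X(\nu)=R(\nu)X(\nu+1)$, and $\Phi$ satisfies both parts of Eq. (6).

The dimer pole of $\phi$ lies at $y_0=(1+\sqrt{1+E})/2$. It gives $X(is)\to B_\pm y_0^{is}$ for $s\to\pm\infty$. The outgoing and incoming waves $1/(y-y_0\mp i0)$ contribute only for $s\to\pm\infty$, respectively, so $S=B_+/B_-$.

It remains to make $\Phi$ analytic inside the discs around $0$ and $\pm1$. For small $t$, define

$$
L=\ln\epsilon,\qquad Y(t)=e^{-Lt/2}X(t),\qquad M(t)=1-2\epsilon\lambda(t)R(t-1).
$$

Equations (8) and (11) give

$$
\Phi(t)=2e^{Lt/2}Y_o,\qquad \lambda(t)\,\Phi(1+t)=e^{Lt/2}\,[Y_o+(MY)_e], \tag{12}
$$

where $e$ and $o$ denote the even and odd parts in $t$. Thus $Y_o$ and $(MY)_e$ must be analytic in the disc. The disc around $-1$ then follows by reflection.

Let ${\cal P}$ project onto the negative powers of a Laurent series on the circle $|t|=1/4$. With $q={\cal P}Q$, we write

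$$
Q(\nu)=n_1\cos\pi\nu+n_2\sin\pi\nu+\frac1{2i}\oint\frac{q(t)\,dt}{\sin\pi(\nu-t)}. \tag{13}
$$

The two conditions are equivalent to ${\cal P}Y={\cal P}[(1-M)Y]_e$. Since ${\cal E}=e^{-Lt/2}Z$ is analytic and nonzero in the disc, this becomes

$$
q={\cal P}\left\{{\cal E}^{-1}\,[(1-M)\,{\cal E}\,Q]_e\right\}. \tag{14}
$$

Equation (14) is a linear equation for $q$ with a source linear in $n_1$ and $n_2$. It contains $L$ only through $e^{Lt}$, and $1-M=O(\epsilon)$ on the circle. Its kernel therefore has $L^2$ norm at most a constant times $|\epsilon|e^{|L|/4}$. This is $O(|\epsilon|^{3/4})$ both below threshold and above it, where $L=\ln|\epsilon|-i\pi$. For small $|\epsilon|$, iteration converges to a unique solution.

The boundary condition fixes $n_1/n_2$, and $B_-$ is nonzero at $\epsilon=0$. Hence

$$
S=\sum_{n\ge0}\epsilon^nS_n(L) \tag{15}
$$

converges near threshold, uniformly in $\theta$ and $\eta\ge0$.

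To count logarithms, assign the weight $n-j+k$ to $\epsilon^nL^jt^k$. No term in Eq. (14) has negative weight, and $q$ contains only $k\le-1$. For $n\geq1$, $S_n$ is therefore a polynomial of degree at most $n-1$. In particular, no half-integer powers of $E$ occur.

We now sum the series up to order $\epsilon^6$. Write

$$
R(t-1)=R_{\rm reg}(t)+\sum_{k\ge0}\frac{\rho_k}{t^{k+1}},\qquad \lambda_j=\lambda(t-j).
$$

Each term in the expansion of $R(t-1)$ is $\lambda_1$ times a product of factors $\epsilon\lambda_j\lambda_{j+1}$. These factors have weight at least zero, so $\rho_k=O(\epsilon^k)$.

Because $\lambda(4)=0$, the factors $\epsilon\lambda_3\lambda_4$ and $\epsilon\lambda_4\lambda_5$ have weight at least one. Every term that reaches $\lambda_5$ contains both. Truncating the fraction after $\lambda_4$ thus changes each $\rho_k$ only at order $\epsilon^{k+2}$. (The corresponding decoupling for the leading logarithms was noted in Ref. [10].) The truncated fraction is

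$$
\frac{\lambda_1(1-\epsilon\lambda_2\lambda_3-\epsilon\lambda_3\lambda_4)}{1-\epsilon(\lambda_1\lambda_2+\lambda_2\lambda_3+\lambda_3\lambda_4)+\epsilon^2\lambda_1\lambda_2\lambda_3\lambda_4}.
$$

It has a simple pole at $t=0$ and exactly one other simple pole nearby, so its $\rho_k$ with $k\ge1$ form a geometric sequence. We define $t_1=\rho_2/\rho_1$ from the exact coefficients. The terms with $k=1,2$ are then reproduced exactly by

$$
R(t-1)=R_{\rm reg}(t)+\frac{\rho_0}{t}+\frac{\rho_1}{t(t-t_1)}+O(\epsilon^5). \tag{16}
$$

Dropping the remainder changes $M$ at order $\epsilon^6$. By Eq. (14), it changes $S$ by $O(\epsilon^6L^5)$.

The remaining problem can be solved exactly. The function $M_e$ now has one pair of small zeros $t=\pm i\sigma$, where

$$
\sigma^2+t_1^2=\frac{2\epsilon\rho_1}{2\epsilon R_{{\rm reg},e}(i\sigma)-1/\lambda(i\sigma)}. \tag{17}
$$

Equation (23) below shows that $\sigma$ is real and of order $\epsilon$. It is the analog of the characteristic exponent in two-body scattering by a $1/r^3$ potential [13].

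Suppose that $Y$ vanishes at $t_1$, and that its only singularities are simple poles at $\pm i\sigma$ with opposite residues. Then $Y_o$ is analytic. So is $(MY)_e$: its residues at $\pm i\sigma$ are proportional to $M_e(i\sigma)$, the pole at $t_1$ is cancelled, and the pole at $0$ is odd. We therefore take

$$
Q=\frac{\sin\pi(\nu-t_1)\,N(\nu)}{\sin^2\pi\nu+\sinh^2\pi\sigma},\qquad N=N_0+N_1\sin2\pi\nu+N_2\sin^2\pi\nu. \tag{18}
$$

The boundary condition on $A_-/A_+$ becomes $N(is_0)/N(-is_0)=e^{2i\Theta}$. The condition on the residues becomes $N(i\sigma)/N(-i\sigma)=e^{2i\Xi}$. The two phases are

$$
\begin{aligned}
\Theta&=\theta+i\eta-{\rm Im}\,h(is_0)-\arctan(\coth\pi s_0\,\tan\pi t_1),\\
\Xi&=\tfrac12\sigma L-\arg Z(i\sigma)+\arctan(\tanh\pi\sigma/\tan\pi t_1).
\end{aligned} \tag{19}
$$

We have used $h(1+is_0)=h(is_0)$, which follows from $f(is_0)=0$. All constant phases have been absorbed into $a_+$.

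With the abbreviations

$$
U=\sinh2\pi\sigma\,\cot\Xi,\qquad D=\cosh2\pi s_0-\cosh2\pi\sigma,\qquad V=U-\sinh2\pi s_0\,\cot\Theta,
$$

the two conditions give $N_2/N_1=2V/D$. Since $N/\sin^2\pi\nu\to N_2\mp2iN_1$ for $\nu\to\pm i\infty$,

$$
S=e^{i\chi}\,\frac{V-iD}{V+iD}+O(\epsilon^6L^5). \tag{20}
$$

The phase $\chi$ is real for either sign of $\epsilon$ and independent of $\theta$ and $\eta$.

Above threshold, ${\rm Im}\,\Xi=-\pi\sigma/2$, so $U$ becomes complex. Expressing $\cot\Theta$ through $e^{2i\Theta}$ in Eq. (20), we read off

$$
|s_{11}|=\left|\frac{U+iD-i\sinh2\pi s_0}{U+iD+i\sinh2\pi s_0}\right|,\qquad
|s_{12}|^2=\frac{4D\sinh2\pi s_0}{|U+iD+i\sinh2\pi s_0|^2}.
$$

The same equation gives $1-|S|^2=4D\,{\rm Im}V/|V+iD|^2$. The part of ${\rm Im}V$ that comes from $\cot\Theta$ is cancelled by the last term of $W_0$ in Eq. (3). We obtain

$$
\boxed{\;{\cal C}_0=\frac{96\sqrt3\pi^2}{x^4}\,\frac{D\,|\sin\Theta|^2\;{\rm Im}\,U}{|(U+iD)\sin\Theta-\sinh2\pi s_0\cos\Theta|^2}+O(x^8\ln^5x).\;} \tag{21}
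$$

The rate ${\cal C}_{\rm deep}$ is given by the same formula with $D|\sin\Theta|^2$ replaced by $\frac12\sinh2\pi s_0\sinh2\eta$. The functions $t_1$, $\sigma$, $h$, and $Z$ are analytic in $E$. All threshold logarithms come from the single term $\sigma L/2$ in $\Xi$.

We next evaluate these functions to the order needed for $\tau^2$. Equation (8) gives

$$
R(t-1)=\lambda_1+\epsilon\lambda_1^2\lambda_2+\epsilon^2\lambda_1^2\lambda_2^2(\lambda_1+\lambda_3)+\epsilon^3\lambda_1^2\lambda_2^2\,[\lambda_2(\lambda_1+\lambda_3)^2+\lambda_3^2\lambda_4]+\dots
$$

With $r=8/(\sqrt3\pi)$, the Laurent expansions of Eq. (7) begin

$$
\begin{aligned}
\lambda(t)&=-1.418399-2.873077\,t^2, & \lambda_1&=-\frac rt\,(1-0.587074\,t+0.367256\,t^2),\\
\lambda_2&=3\,(1+0.131800\,t+0.796982\,t^2), & \lambda_3&=\frac{2r}{3t}\,(1+1.353595\,t+0.385267\,t^2),\\
\lambda_4&=-0.552300\,t-1.234698\,t^2.
\end{aligned} \tag{22}
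$$

In terms of $z=r\epsilon$, multiplying these series and using Eq. (17) gives

$$
\begin{aligned}
\epsilon\rho_1&=3z^2(1+5.37896z+27.6774z^2+\dots),\\
\epsilon R_{\rm reg}(0)&=0.587074z+5.16419z^2+\dots,\\
t_1&=-z-5.07301z^2+\dots,\\
\sigma^2+t_1^2&=6|\lambda(0)|\,z^2(1+3.71355z-8.3699z^2+\dots).
\end{aligned} \tag{23}
$$

The phases follow from Eq. (9), with

$$
f=\epsilon\lambda(\nu)\lambda(\nu-1)+\epsilon^2\lambda(\nu)\lambda(\nu-1)^2\left[\tfrac12\lambda(\nu)+\lambda(\nu-2)\right]+\dots
$$

The integrals converge exponentially and give

$$
{\rm Im}\,h(is_0)=4.09253\,\epsilon+33.615\,\epsilon^2+\dots,\qquad h'(0)=7.4988\,\epsilon+\dots,\qquad g'(0)=-0.34330. \tag{24}
$$

The Gamma functions in Eq. (10) contribute $1-2\gamma_E-2\,{\rm Re}\,\psi(1+is_0)=-0.35363$ to $Z'(0)/Z(0)$. Thus

$$
\ell\equiv\tfrac12\ln|\epsilon|-\frac{\arg Z(i\sigma)}\sigma=\tfrac12\ln|\epsilon|+0.69692-7.4988\,\epsilon+O(\epsilon^2).
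$$

The addition formula for $\cot\Xi$ gives, through the required orders,

$$
{\rm Re}\,U=2\pi t_1-2\pi(\sigma^2+t_1^2)\ell,\qquad
{\rm Im}\,U=\pi^2(\sigma^2+t_1^2)\,\frac{1+\pi^2(7\sigma^2+5t_1^2)/12}{(1+t_1\ell)^2-\sigma^2\ell^2}. \tag{25}
$$

Setting $\epsilon=-x^2/4$, we find

$$
\begin{aligned}
\Theta&=\theta+i\eta-0.13572\,x^2+0.0598\,x^4,\qquad \sigma^2=1.0146\,x^4,\\
{\rm Re}\,U&=\tfrac4{\sqrt3}\,x^2-x^4(3.612\ln x^2+4.333),\\
{\rm Im}\,U&=\frac{8(4\pi-3\sqrt3)}{3\sqrt3}\,x^4\Big[1-\frac{2x^2}{\sqrt3\pi}(\ln x^2+3.7211)\\
&\qquad\qquad+x^4(0.3550\ln^2x^2+1.1924\ln x^2+3.897)\Big].
\end{aligned} \tag{26}
$$

For $x\to0$, Eq. (21) reduces to Eq. (1), including its normalization.

One other partial wave contributes at order $\tau^2$. The threshold laws [14] give ${\cal C}_2\sim x^4$, while $J=1$ and $J\ge3$ start at $x^6$ or higher. The $d$-wave coefficient requires only the solution at $E=0$. It obeys $\Phi(\nu)=\lambda_d(\nu)\Phi(\nu+1)$, where projecting Eq. (4) gives

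$$
\lambda_d(\nu)=1-\frac8{\sqrt3\cos(\pi\nu/2)}\int_0^{\pi/6}d\varphi\;P_2(2\sin\varphi)\cos\nu\varphi. \tag{27}
$$

This function is positive on the imaginary axis, and its smallest zeros are at $\pm2.82$ [15]. The solution is therefore $\Phi\propto\exp H[\ln\lambda_d]$.

The product $\Phi(\nu)\Phi(1-\nu)$ is periodic, entire, and bounded, and we normalize it to 1. It follows that $\Phi(0)^2=\lambda_d(0)$ and $|\Phi(is)|^2=\lambda_d(is)$, so that $|B_\pm|=1$. The pole of $\lambda_d$ at $\nu=-3$ has residue $-2r/15$. It determines the behavior at small momentum:

$$
F_2(p)\to-\frac{2r}{15}\,\lambda_d(2)\,\lambda_d(1)\sqrt{\lambda_d(0)}\,\Big(\frac{\sqrt3}2\Big)^3p^2. \tag{28}
$$

To obtain the breakup probability, multiply Eq. (4) by $F^*$, integrate, and take the imaginary part. For $F=F_J\sqrt{4\pi}\,Y_{JM}$, the dimer pole carries the flux $2|B_\pm|^2/\sqrt3$ near threshold. The three-atom cut carries

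$$
\frac1{6\pi}\int d^3p_1d^3p_2\;\delta\big(E-\tfrac12\textstyle\sum_ip_i^2\big)\,\big|\sum_iF(\mathbf p_i)\big|^2,
$$

with $\mathbf p_3=-\mathbf p_1-\mathbf p_2$. The phase-space volume is $4\pi^3E^2/(3\sqrt3)$, so

$$
W_J\to\frac{\pi^2}9E^2\Big\langle\big|\textstyle\sum_iF(\mathbf p_i)\big|^2\Big\rangle. \tag{29}
$$

The required phase-space average is $\sum_{ij}\langle p_i^2p_j^2P_2(\hat p_i\cdot\hat p_j)\rangle=\frac52E^2$. Evaluating Eq. (27) at $\nu=0,1,2$, we find

$$
{\cal C}_2\to\frac{16\pi^2}{\sqrt3}\Big(7-\frac{10\pi}{3\sqrt3}\Big)\Big(\frac{19}3-\frac{88}{3\sqrt3\pi}\Big)^2\Big(\frac92-\frac{2\pi}{\sqrt3}\Big)^2x^4=58.81\,x^4. \tag{30}
$$

The prefactor $16\pi^2/\sqrt3$ is the Born approximation, and the other factors sum all rescatterings.

The thermal average is now elementary. Energies outside the region of convergence are exponentially suppressed, and logarithms follow by differentiating $\langle x^{2k}\rangle=\tau^k\,\Gamma(k+3)/2$ with respect to $k$. Equations (21), (26), and (30) determine ${\cal C}$ for all $\theta$ and $\eta$ up to $o(\tau^2)$. Through first order, the rate into the shallow dimer is

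$$
{\cal C}=128\pi^2(4\pi-3\sqrt3)\Big[1-\frac{2\sqrt3}\pi\,\tau(\ln\tau+4.977)\Big]\frac{\sin^2(\theta-0.407\tau)+\sinh^2\eta}{\sinh^2(\pi s_0+\eta)+\cos^2(\theta+3.069\tau)}. \tag{31}
$$

For deep dimers, the numerator of the last factor is replaced by $\frac12\coth\pi s_0\sinh2\eta$.

At the threshold maximum, $\theta=\pi/2$ and $\eta=0$, the complete second-order result is

$$
{\cal C}=67.12\,\big[1-\tau(1.103\ln\tau+5.488)+\tau^2(4.260\ln^2\tau+27.14\ln\tau+89.1)\big]. \tag{32}
$$

Near a threshold zero, $\theta=O(\tau)$ and $\eta=0$, we have ${\cal C}_0\simeq66.64\,(\theta-0.13572x^2)^2$. The variance of $x^2$ is $3\tau^2$, and $\langle x^4\rangle=12\tau^2$. Hence

$$
{\cal C}=66.64\,(\theta-0.4072\,\tau)^2+(3.7+705.7)\,\tau^2+o(\tau^2). \tag{33}
$$

The two contributions to the floor come from the $s$ wave and the $d$ wave, respectively.

We now compare with earlier work. Macek, Ovchinnikov, and Gasaneo [3] found a trigonometric dependence on the three-body phase near threshold, but determined its strength only at leading order in $x$. The correction factor and both phase shifts in Eq. (31) lie beyond that order. Braaten, Kang, and Platter [9] inferred $6\,{\cal C}_2\approx261x^4$ from finite-range results for $^4$He and kept only the threshold value of the $s$ wave. The exact zero-range coefficient is 352.9, and the floor is $709\tau^2$ in place of their estimate of about $520\tau^2$.

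The fits of Ref. [10] provide a precise test. For $a<0$, the recurrence in Eq. (6) changes sign, and $Q$ becomes periodic and bounded. Equation (13) is replaced by a constant plus an integral with the kernel $\cot\pi(\nu-t)$. Equation (14) and its convergence argument are unchanged, so the threshold expansion of Ref. [10] converges.

In Eq. (18), $N$ is now a combination of $\cos\pi\nu$ and $\sin\pi\nu$. With $\theta=s_0\ln(|a|/a_+)$, the trimer energies satisfy

$$
\tanh\pi s_0\,\cot\Theta=\tanh\pi\sigma\,\cot\Xi+O(\epsilon^6L^5). \tag{34}
$$

Ref. [10] expands $s_0\ln(1+4\epsilon)-2s_0\ln(a/a_-)$ as $\sum c_{2n,k}\,\vartheta^{2n}\ln^k\vartheta$, where $\tan^2\vartheta=4\epsilon$ and $a_-$ is the point at which the trimer reaches threshold. Equation (34) reproduces the analytic coefficients given there. For the fitted coefficients, Eqs. (23) and (24) give:

| Coefficient | Eq. (34) | Fit in Ref. [10] |
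|---|---|---|
| $c_{4,0}$ | $-5.4258$ | $-5.425781$ |
| $c_{6,1}$ | $-19.582$ | $-19.582064$ |
| $c_{8,2}$ | $-13.974$ | $-13.973973$ |
| $c_{8,1}$ | $15.307$ | $15.307446$ |

These four numbers test all the $s$-wave inputs to Eq. (26).

Finally, consider a Feshbach resonance approached at fixed temperature. Ref. [1] predicted a zero of $\alpha$ each time $a$ increases by a factor of 22.7. By Eq. (33), the zero at $a_+$ becomes a minimum with

$$
a_{\min}\simeq a_+(1+0.405\,\tau),\qquad \alpha_{\min}\simeq709\,\frac{m\,a^8(k_BT)^2}{\hbar^3}. \tag{35}
$$

The ratio of the minimum to the threshold maximum of ${\cal C}$ is $10.6\,\tau^2$. Since $\tau$ grows by a factor of 515 from one minimum to the next, this ratio grows by $2.7\times10^5$ for as long as $\tau$ remains small. For small $\eta$, deep dimers add $66.9\,\eta$ to the floor, so the thermal part dominates once $\tau>0.31\sqrt\eta$.

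These statements hold in the zero-range limit for a nondegenerate gas. We have not determined the radius of convergence of Eq. (15). The second-order term in Eq. (32) becomes comparable to the first near $\tau\approx0.02$, and numerical scaling functions [8] are still needed at higher temperatures.

In summary, the three-boson equation has a convergent solution near the breakup threshold. Because $\lambda(4)=0$, one exponent $\sigma$ controls all of its logarithms up to corrections of order $x^8\ln^5x$ in the $s$-wave rate. The resulting formula extends the exact threshold recombination constant through second order in temperature. It also fixes the position and depth of the loss minima in terms of $a$, $T$, and the three-body parameters.

---

[1] P. F. Bedaque, E. Braaten, and H.-W. Hammer, Phys. Rev. Lett. **85**, 908 (2000).

[2] E. Nielsen and J. H. Macek, Phys. Rev. Lett. **83**, 1566 (1999); B. D. Esry, C. H. Greene, and J. P. Burke, *ibid.* **83**, 1751 (1999).

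[3] J. H. Macek, S. Ovchinnikov, and G. Gasaneo, Phys. Rev. A **72**, 032709 (2005); **73**, 032704 (2006).

[4] D. S. Petrov, arXiv:1206.5752.

[5] A. O. Gogolin, C. Mora, and R. Egger, Phys. Rev. Lett. **100**, 140404 (2008); C. Mora, A. O. Gogolin, and R. Egger, C. R. Physique **12**, 27 (2011).

[6] E. Braaten and H.-W. Hammer, Phys. Rep. **428**, 259 (2006).

[7] J. P. D'Incao, H. Suno, and B. D. Esry, Phys. Rev. Lett. **93**, 123201 (2004).

[8] E. Braaten, H.-W. Hammer, D. Kang, and L. Platter, Phys. Rev. A **78**, 043605 (2008).

[9] E. Braaten, D. Kang, and L. Platter, Phys. Rev. A **75**, 052714 (2007).

[10] Z. Wang, arXiv:2612.35019.

[11] G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP **4**, 648 (1957); G. S. Danilov, *ibid.* **13**, 349 (1961).

[12] R. A. Minlos and L. D. Faddeev, Sov. Phys. JETP **14**, 1315 (1962).

[13] B. Gao, Phys. Rev. A **59**, 2778 (1999).

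[14] B. D. Esry, C. H. Greene, and H. Suno, Phys. Rev. A **65**, 010705(R) (2001).

[15] H. W. Grießhammer, Nucl. Phys. A **760**, 110 (2005).
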